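\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NP}{{\sf NP}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\title{The $k$-in-a-path problem for $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\sc $k$-in-a-Path} problem asks for an induced path through $k$ given vertices. We determine its complexity on $H$-free graphs for every graph $H$. If each component of $H$ is a path or a subdivided claw, then the problem is fixed-parameter tractable, and a randomized algorithm solves it in time $2^kn^{O(1)}$. For every other $H$ it is \NP-complete already for $k=3$. The same condition on $H$ separates the polynomial from the \NP-complete cases of {\sc $k$-Induced Cycle} and {\sc $k$-Induced Disjoint Paths}.
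\end{abstract}

\section{Introduction}\label{s-intro}

For fixed $k$, a path through $k$ given vertices of a graph can be found in polynomial time~\cite{RS95}. The task becomes hard when the path has to be induced, so it is natural to ask on which hereditary graph classes it stays tractable. We answer this question for all classes defined by one forbidden induced subgraph. A graph is {\it $H$-free} if it has no induced subgraph isomorphic to $H$. The given vertices are called {\it terminals}.

\medskip\noindent
{\sc $k$-in-a-Path}\\
{\it Instance:} a graph $G$ and a set $T$ of $k$ terminals.\\
{\it Question:} is $T$ contained in an induced path of $G$?

\medskip\noindent
This problem is \NP-complete for $k=3$~\cite{Fe89,HH06}, even on graphs of maximum degree three~\cite{DP09}. Our starting point is a theorem of Fiala, Kami\'nski, Lidick\'y and Paulusma about the {\it claw} $K_{1,3}$.

\begin{theorem}[\cite{FKLP}]\label{t-claw}
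For each fixed $k$, {\sc $k$-in-a-Path} has a polynomial-time algorithm on claw-free graphs.
\end{theorem}

The problems {\sc $k$-Induced Cycle} and {\sc $k$-in-a-Tree} ask instead for an induced cycle and an induced tree containing $T$. Paths are {\it mutually induced} if they are pairwise disjoint and no edge joins two of them. This gives one more related problem.

\medskip\noindent
{\sc $k$-Induced Disjoint Paths}\\
{\it Instance:} a graph $G$ and $k$ pairs of terminals $(x_1,y_1),\ldots,(x_k,y_k)$.\\
{\it Question:} are there mutually induced paths $P_1,\ldots,P_k$ with $P_i$ joining $x_i$ to $y_i$?

\medskip\noindent
Let $S_{a,b,c}$ be the {\it subdivided claw} whose leaves are at distances $a,b,c\geq 1$ from its {\it center}. Let $\cS$ be the class of graphs in which every component is a path or a subdivided claw.

\medskip\noindent
{\bf Earlier Work.}
Theorem~\ref{t-claw} has been strengthened in two directions. Golovach, Paulusma and van Leeuwen~\cite{GPV15} improved the running time. They showed that {\sc $k$-in-a-Path} and {\sc $k$-Induced Disjoint Paths} are fixed-parameter tractable on claw-free graphs, that is, solvable in time $f(k)n^{O(1)}$.

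Martin, Paulusma, Smith and van Leeuwen~\cite{MPSV23} enlarged the graph class. For fixed $k$ they solve {\sc $k$-Induced Disjoint Paths} in polynomial time on $H$-free graphs when $H$ is a subgraph of the disjoint union of a linear forest and $S_{1,1,2}$. The same then holds for {\sc $k$-in-a-Path}, by guessing the neighbors of the terminals. They also prove \NP-completeness of {\sc $k$-Induced Disjoint Paths} for $k\geq 2$ and $H\notin\cS$. This leaves all other graphs in $\cS$ open, among them $S_{1,1,3}$, $S_{1,2,2}$ and the disjoint union of two claws.

For two terminals and connected $H$, a classification was obtained by L\'ev\^eque, Lin, Maffray and Trotignon~\cite{LLMT09}. Finding an induced cycle through two vertices of degree two in an $H$-free graph is polynomial if $H\in\cS$, and \NP-complete otherwise.

\medskip\noindent
{\bf Our Results and Paper Organization.}
Section~\ref{s-pre} collects the tools that we use. Section~\ref{s-main} states the main result: {\sc $k$-in-a-Path} is fixed-parameter tractable on $H$-free graphs for {\it every} $H\in\cS$. In fact it reduces in polynomial time to finding an ordinary path through $k$ given edges, so it is no harder than on line graphs. With the hardness construction of~\cite{LLMT09}, this classifies the problem for all $H$. We also classify {\sc $k$-Induced Cycle} and {\sc $k$-Induced Disjoint Paths}, which settles all cases left open by the theorem of Martin et al.

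The proof has two parts. Section~\ref{s-cont} deals with disconnected $H$. If a graph excludes a disjoint union of copies of $S_{r,r,r}$, then we find polynomially many $S_{r,r,r}$-free induced subgraphs such that every induced path lies in one of them. Families of this kind have been studied for independent sets. There they have polynomial size when copies of $P_3$ or of the claw are excluded~\cite{LM12,BM18,GLMN26}, and quasi-polynomial size in general~\cite{GLMN26,NR26}. Our argument is different: it uses the linear order of the path and a piercing theorem for unions of intervals.

Section~\ref{s-proof} deals with $S_{r,r,r}$-free graphs. It relies on the decomposition theorem behind the {\sc $3$-in-a-Tree} algorithm of Chudnovsky and Seymour~\cite{CS10}. The idea of attaching long paths to three vertices, so that no induced tree can contain all three, is from~\cite{LLMT09}; see also~\cite{CPPT24}. The idea of passing from strips to disjoint paths in an underlying graph is from~\cite{FKLP}. What is new is a dynamic program in which each subproblem is described by a number of vertices that does not depend on $k$. Section~\ref{s-con} lists open problems.

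\section{Preliminaries}\label{s-pre}

Graphs are finite and simple unless we call them multigraphs, and $n$ is the number of vertices of the input graph. For $U\subseteq V(G)$, the set $N(U)$ consists of the vertices outside $U$ with a neighbor in $U$, and $N[U]=U\cup N(U)$. We write $sG$ for the disjoint union of $s$ copies of $G$. A {\it linear forest} is a disjoint union of paths.

Throughout, $r\geq 1$ is a fixed integer and $S=S_{r,r,r}$. Every $H\in\cS$ is an induced subgraph of $sS$ for suitable $r$ and $s$.

\begin{observation}\label{o-legs}
Let $U$ be an induced tree of $G$ containing vertices $z_1,z_2,z_3$. Let $J_1,J_2,J_3$ be induced paths on $r$ vertices that are mutually induced and disjoint from $U$. Suppose that the only edge between $J_i$ and $U$ joins an end of $J_i$ to $z_i$. Then $G$ is not $S$-free.
\end{observation}

Indeed, $U$ and the three paths form an induced tree. Its smallest subtree containing the far ends of the paths is a subdivided claw with center in $U$.

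A {\it strip} of $G$ is a triple $\sigma=(X,A,B)$ with $A,B\subseteq X\subseteq V(G)$. The sets $A$ and $B$ are its {\it sides}, and $X\setminus(A\cup B)$ is its {\it interior}. A {\it rung} of $\sigma$ is an induced path of $G[X]$ whose first vertex is its only vertex in $A$ and whose last vertex is its only vertex in $B$. A rung may be a single vertex.

An {\it extended strip decomposition} $(F,\eta)$ of $G$ consists of a graph $F$, whose vertices we call {\it nodes}, and the following sets. There is a possibly empty set $\eta(o)$ for every node, edge and triangle $o$ of $F$, and these sets partition $V(G)$. For every edge $e=xy$ there are also sets $\eta(e,x),\eta(e,y)\subseteq\eta(e)$. We require:
\begin{itemize}
\item if $e$ and $f$ are distinct edges at a node $x$, then every vertex of $\eta(e,x)$ is adjacent to every vertex of $\eta(f,x)$;
\item every other edge of $G$ between two different parts either joins $\eta(x)$ to $\eta(e,x)$ for an edge $e$ at a node $x$, or joins $\eta(\Delta)$ to $\eta(e,x)\cap\eta(e,y)$ for an edge $e=xy$ of a triangle $\Delta$.
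\end{itemize}
The strip of $e=xy$ is $(\eta(e),\eta(e,x),\eta(e,y))$, and its rungs are the {\it rungs of $e$}. When we follow a path of $F$, we orient each rung in the direction of travel. For $Z\subseteq V(G)$, we call $(F,\eta)$ a {\it decomposition of $(G,Z)$} if for each $z\in Z$ there is a node $w_z$ of degree one whose edge $e_z$ satisfies $\eta(e_z,w_z)=\{z\}$.

The next theorem is from~\cite[Section~6]{CS10}. For this formulation see~\cite[Theorem~2.1]{CPPT24} and~\cite[Theorem~6]{MMNOPRS}.

\begin{theorem}[\cite{CS10}]\label{t-cs}
Given a connected graph $G$ and a set $Z$ of at least two vertices, one can find in polynomial time either an induced tree containing at least three vertices of $Z$ or a decomposition of $(G,Z)$.
\end{theorem}

Statements like the following are familiar from work on these decompositions~\cite{CS10,CPPT24}. We prove the form that we need.

\begin{lemma}\label{l-rungs}
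Let $(F,\eta)$ be a decomposition of $(G,Z)$ and let $z,z'\in Z$ be distinct. The induced $z$--$z'$ paths of $G$ are exactly the concatenations $R_1\ldots R_j$, where $e_1,\ldots,e_j$ are the edges of a $w_z$--$w_{z'}$ path of $F$ and $R_i$ is a rung of $e_i$.
\end{lemma}

\begin{proof}
Such a concatenation is an induced $z$--$z'$ path by the definitions. For the converse, we define two sets for each edge $e=xy$. Let $\Pi(e)$ be the union of $\eta(e)$, $\eta(x)$, $\eta(y)$ and the sets $\eta(\Delta)$ of the triangles containing $e$. Let $\partial(e)$ be the union of the sets $\eta(f,w)$, where $w\in\{x,y\}$ and $f\neq e$ is an edge at $w$. Then $N(\Pi(e))\subseteq\partial(e)$, and every vertex of $\partial(e)$ is adjacent to an end of every rung of $e$.

Let $P$ be an induced $z$--$z'$ path. Suppose that $P$ begins with $R_1\ldots R_j$, where $j\geq 0$, each $R_i$ is a rung of $e_i=w_{i-1}w_i$, and $w_0\ldots w_j$ is a path of $F$ with $w_0=w_z$. If $w_j=w_{z'}$, then $R_j$ ends in $z'$ and we are done. Assume $w_j\neq w_{z'}$. We show that one more rung can be added.

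As $w_{z'}$ has degree one, it is not on $w_0\ldots w_j$. Hence $z'\notin\Pi(e_i)$ for $1\leq i\leq j$. Let $u_i$ be the vertex that follows $R_i$ on $P$. Since $P$ is induced, no vertex after $u_i$ lies in $\partial(e_i)$. But the last vertex of $P$ in $\Pi(e_i)$ is followed by a vertex of $\partial(e_i)$. Therefore
\begin{equation}\label{e-leave}
u_i\in\partial(e_i),\quad\text{and no vertex after $u_i$ lies in }\Pi(e_i)\cup\partial(e_i).
\end{equation}

If $j=0$, put $u=z$ and $f=e_z$. If $j\geq 1$, put $u=u_j$, so that $u$ lies in $\eta(f,w_j)$ or $\eta(f,w_{j-1})$ for some $f\neq e_j$. The second option is impossible: for $j=1$ the node $w_0$ has degree one, and for $j\geq 2$ it contradicts~\eqref{e-leave} with $i=j-1$. So in all cases $u\in\eta(f,w_j)$ for an edge $f=w_jx$.

No vertex after $u$ lies in $\eta(w_j)$ or in any set $\eta(f',w_j)$. For $j\geq1$ this follows from~\eqref{e-leave}. For $j=0$ it holds because $\eta(e_z,w_0)=\{z\}$, $N(\eta(w_0))\subseteq\{z\}$ and $z'\notin\eta(w_0)$. Hence, from $u$ on, $P$ stays in $\eta(f)$ until it reaches $\eta(f,x)$. It does reach this set, because $z'\in\eta(f)$ would imply $x=w_{z'}$ and $z'\in\eta(f,x)$. This gives a rung $R_{j+1}$ of $f$.

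It remains to see that $x$ is a new node. We have $x\neq w_{j-1}$, as $F$ is simple and $f\neq e_j$. If $x=w_i$ with $i<j-1$, then the last vertex of $R_{j+1}$ contradicts~\eqref{e-leave} for $e_{i+1}$.
\end{proof}

Our algorithms call a subroutine for the following problem, in which the path need not be induced.

\medskip\noindent
{\sc Path Through Edges}\\
{\it Instance:} a loopless multigraph, two distinct nodes $x,y$, and $k$ marked edges.\\
{\it Task:} find an $x$--$y$ path containing all marked edges, or report that there is none.

\begin{theorem}[\cite{RS95,BHT12}]\label{t-paths}
Vertex-disjoint paths joining $k$ given pairs of vertices can be found, if they exist, in time $f(k)n^{O(1)}$. A cycle through $k$ given vertices or edges can be found, if it exists, by a randomized algorithm in time $2^kn^{O(1)}$.
\end{theorem}

Both bounds carry over to {\sc Path Through Edges}, after subdividing the edges. For the first, try all orders and directions of the marked edges. For the second, add a marked edge $xy$.

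A {\it $d$-interval} is a nonempty union of at most $d$ closed intervals of the real line. We use Alon's version of a theorem that goes back to Gy\'arf\'as and Lehel~\cite{GL70}.

\begin{theorem}[\cite{Al98}]\label{t-alon}
If a finite family of $d$-intervals has no $m$ pairwise disjoint members, then some set of at most $2d^2(m-1)$ points meets all its members.
\end{theorem}

Finally, we need a hardness result. It is stated in~\cite[Section~2]{LLMT09} for connected $H$, and extends to all $H\notin\cS$ by passing to a component. The last sentence is read off from the construction given there, whose length parameter may be taken arbitrarily large.

\begin{theorem}[\cite{LLMT09}]\label{t-hard}
Let $H\notin\cS$. It is \NP-complete to decide whether an $H$-free graph has an induced cycle through two given non-adjacent vertices $x,y$ of degree two. For any fixed $k$, we may assume that $x$ is the middle vertex of a path on $2k+1$ vertices that avoids $y$ and whose inner vertices have degree two.
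\end{theorem}

\section{Our Main Result}\label{s-main}

\begin{theorem}\label{t-main}
Let $H$ be a graph, and consider {\sc $k$-in-a-Path} on $H$-free graphs.
\begin{itemize}
\item[(i)] If $H$ is a linear forest, then the problem is solvable in polynomial time even when $k$ is part of the input.
\item[(ii)] If $H\in\cS$ is not a linear forest, then the problem is \NP-complete when $k$ is part of the input. It is solvable in time $f(k)n^c$, and by a randomized algorithm in time $2^kn^c$, where $c$ depends only on $H$. More precisely, it is equivalent to {\sc Path Through Edges} under polynomial-time Turing reductions that increase $k$ by at most two.
\item[(iii)] If $H\notin\cS$, then the problem is \NP-complete for every fixed $k\geq 3$.
\end{itemize}
\end{theorem}

We derive the algorithms from a version with prescribed ends, proved in Section~\ref{s-proof}.

\begin{theorem}\label{t-ends}
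Let $H\in\cS$. Given an $H$-free graph $G$, a set $T$ of $k$ terminals and two vertices $x,y$, one can find an induced $x$--$y$ path containing $T$, or conclude that there is none, in polynomial time with calls to {\sc Path Through Edges}. Each call has at most $n$ edges, of which at most $k$ are marked. The polynomial depends only on $H$.
\end{theorem}

Its proof begins with the following reduction, proved in Section~\ref{s-cont}.

\begin{theorem}\label{t-cont}
Fix $r$ and $s$. Given an $sS$-free graph $G$, one can compute in polynomial time a family $\cC(G)$ of vertex sets such that every member induces an $S$-free graph and every induced path of $G$ is contained in a member.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t-main}]
(i) Every induced path has fewer than $2|V(H)|$ vertices, so we can list them all.

(ii) Apply Theorem~\ref{t-ends} to every pair of terminals $x,y$, and answer the calls by Theorem~\ref{t-paths}. In the randomized case, each call is repeated until its failure probability is negligible. The output can be verified, so the error is one-sided.

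Conversely, $H$ contains a claw, so all line graphs are $H$-free. Take an instance of {\sc Path Through Edges} and subdivide every edge, keeping one half of each marked edge marked. Add a marked pendant edge at $x$ and another at $y$. Paths of this graph correspond to induced paths of its line graph, so we obtain an equivalent instance with $k+2$ terminals. \NP-completeness holds already for claw-free graphs~\cite{FKLP}.

(iii) Take an instance from Theorem~\ref{t-hard} and delete $x$. As terminals choose $y$, the two former neighbors of $x$, and the next $k-3$ vertices on one side of the path through $x$. The two former neighbors now have degree one. So the induced paths through all terminals are exactly the induced cycles through $x$ and $y$ with $x$ removed.
\end{proof}

We close this section with the related problems.

\begin{corollary}\label{c-others}
Let $H\in\cS$. On $H$-free graphs, {\sc $k$-Induced Cycle} is solvable within the time bounds of Theorem~\ref{t-main}(ii), and {\sc $k$-Induced Disjoint Paths} and {\sc $k$-in-a-Tree} are solvable in polynomial time for every fixed $k$. If $H\notin\cS$, then the first two problems are \NP-complete on $H$-free graphs for every $k\geq 2$.
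\end{corollary}

\begin{proof}
The hardness statements follow from Theorem~\ref{t-hard} and from~\cite{MPSV23}. Let $H\in\cS$, so that the input graph $G$ is $sS$-free for some fixed $r$ and $s$.

\smallskip\noindent
{\it Induced cycles.} We check triangles directly. For longer cycles, choose a terminal $t$ and guess its two non-adjacent neighbors $x,y$ on the cycle. Delete $N[t]\setminus\{x,y\}$, discarding the guess if this removes another terminal. Then apply Theorem~\ref{t-ends} to $T\setminus\{t\}$.

\smallskip\noindent
{\it Induced disjoint paths.} We allow $x_i=y_i$, and we may assume that the paths of a solution are induced. For $i<k$, add a new vertex adjacent to $y_i$ and $x_{i+1}$. The new graph is $(s+k-1)S$-free, and the new vertices join any solution into one induced path. We apply Theorem~\ref{t-cont} to this graph and intersect each member of the family with $V(G)$. Hence we may assume that $G$ is $S$-free.

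Guess every solution path with at most $2r+2$ vertices. For every other solution path, guess its first $r+1$ and its last $r+1$ vertices. We keep a guess only if the guessed paths are induced and mutually induced. Let $Z$ consist of the inner ends of the guessed segments of the long paths. Let $G'$ arise from $G$ by deleting all guessed vertices outside $Z$ and all their neighbors outside $Z$. It remains to join the corresponding pairs of $Z$ by mutually induced paths in $G'$. Each pair must lie in one component of $G'$, and components can be treated separately. So assume that $G'$ is connected and $Z\neq\emptyset$.

By Observation~\ref{o-legs}, no induced tree of $G'$ contains three vertices of $Z$. Thus Theorem~\ref{t-cs} yields a decomposition $(F,\eta)$ of $(G',Z)$. Call an edge $e=xy$ of $F$ {\it usable} if it has a rung, that is, if $G'[\eta(e)]$ has a path from $\eta(e,x)$ to $\eta(e,y)$. We claim that the required paths exist if and only if the corresponding pairs of nodes $w_z$ are joined by vertex-disjoint paths of usable edges. The latter is decided by Theorem~\ref{t-paths}.

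Rungs along vertex-disjoint paths of $F$ form mutually induced paths. Conversely, each path of a solution follows a path of $F$, by Lemma~\ref{l-rungs}. If two of these paths of $F$ share a node $x$, then $x$ is an inner node of both. Each of the two solution paths then meets two different sets of the form $\eta(e,x)$. So they are adjacent, a contradiction.

\smallskip\noindent
{\it Induced trees.} In a minimal solution $U$, every leaf is a terminal. Let $M$ consist of the terminals and the vertices of degree at least three in $U$. Then $|M|\leq 2k$, and $U-M$ consists of at most $2k$ paths. Guess $M$ and the ends of these paths, and delete all of $N[M]$ except these ends. For a correct guess, any induced and mutually induced paths between the pairs of ends form an induced tree together with $M$. We find such paths by the previous algorithm and check the result.
\end{proof}

\section{The Proof of Theorem~\ref{t-cont}}\label{s-cont}

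A {\it copy} is a vertex set of $G$ that induces $S$; it has $3r+1$ vertices. We use induction on $s$, and we count the empty path as an induced path. If $G$ is $S$-free, and in particular if $s=1$, we put $\cC(G)=\{V(G)\}$. Otherwise let
\[
m=(s-1)(3r+1)+1,\qquad d=4(3r+1),\qquad b=2d^2m(r+1)(2r+5).
\]

For a sequence $C_1,\ldots,C_m$ of copies, with repetitions allowed, let $Y(C_1,\ldots,C_m)$ be the set of vertices that belong to $N[C_j]$ for at most one index $j$. This set induces an $(s-1)S$-free graph. Indeed, an induced $(s-1)S$ in it has fewer than $m$ vertices, so it misses some $N[C_j]$ and forms an induced $sS$ together with $C_j$.

\medskip
\noindent\rule{\textwidth}{0.1mm}\\
{\sc The Construction of $\cC(G)$}

\medskip\noindent
{\bf Step 1. Recurse.}\\
For every sequence $C_1,\ldots,C_m$ of copies, put $Y=Y(C_1,\ldots,C_m)$ and compute $\cC(G[Y])$ by induction. Add all its members to $\cC(G)$.

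\medskip\noindent
{\bf Step 2. Extend.}\\
For every set $Y'$ added in Step~1 and all sets $U,U'$ of at most $b$ vertices, put $D=N[U]\setminus U'$. Let $W$ be the set of vertices that are the center of a copy whose other vertices all lie in $Y'\setminus D$. If $G-(D\cup W)$ is $S$-free, add its vertex set to $\cC(G)$.

\noindent\rule{\textwidth}{0.1mm}

\medskip
The construction takes polynomial time, and all members induce $S$-free graphs. Let $P=v_1\ldots v_N$ be an induced path of $G$. We show that some member contains it.

Choose $p\leq N$ as large as possible such that $P'=v_1\ldots v_p$ lies in some set $Y(C_1,\ldots,C_m)$. By induction, a set $Y'$ from Step~1 contains $P'$. If $p=N$ we are done, so let $p<N$. The {\it trace} of a copy $C$ is the set of indices $i\leq p+1$ with $v_i\in N[C]$. By the choice of $p$, no sequence of $m$ copies has pairwise disjoint traces. Since repetitions are allowed, no trace is empty.

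Call a vertex {\it wild} if it is the center of a copy whose other vertices all lie on $P'$. Call a copy {\it tame} if it has no wild vertex.

\medskip\noindent
{\it Claim 1.} There is a set $M\subseteq V(P)$ with $|M|\leq 2d^2m(r+1)$ that meets $N[C]$ for every tame copy $C$.

\medskip\noindent
Let $u$ be a vertex that is not wild, and list the indices $i\leq p$ with $v_i\in N[u]$ in increasing order. A {\it gap} is a pair of consecutive entries $i<i'$ with $i'-i>r$. If $u$ lies on $P$, there is no gap. Otherwise there are at most two gaps, since the paths $v_i\ldots v_{i+r-1}$ at the start of three gaps would form a copy with center $u$. Hence the union of the intervals $[i,i+r]$ over all $i\leq p+1$ with $v_i\in N[u]$ has at most four components.

For a tame copy $C$, let $I(C)$ be the union of the intervals $[i,i+r]$ over all $i$ in its trace. By the previous paragraph, $I(C)$ is a $d$-interval. As $I(C)$ contains the trace of $C$, no $m$ of these sets are pairwise disjoint. By Theorem~\ref{t-alon}, at most $2d^2m$ points meet all of them. Let $M$ consist of the vertices $v_i$ with $i\leq p+1$ such that $[i,i+r]$ contains one of these points. This proves Claim~1.

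\medskip
Let $U$ and $U'$ be the sets of vertices of $P$ whose distance from $M$ along $P$ is at most $r+1$ and at most $r+2$, respectively. Both have size at most $b$. Let $D$ and $W$ be the sets defined in Step~2 for $Y',U,U'$. Since $P$ is induced, $D$ is disjoint from $P$.

\medskip\noindent
{\it Claim 2.} The graph $G-D$ contains no tame copy.

\medskip\noindent
In $G-D$, a vertex of $U$ is adjacent only to its neighbors on $P$. So every vertex at distance at most $r+1$ from $M$ in $G-D$ lies in $U$ and has degree at most two. By Claim~1, the center of a tame copy in $G-D$ would be such a vertex. This proves Claim~2.

\medskip
As $P'$ lies in $Y'\setminus D$, every wild vertex belongs to $W$. By Claim~2, the graph $G-(D\cup W)$ is therefore $S$-free, and its vertex set is added in Step~2.

It remains to show that $W$ is disjoint from $P$. Suppose that a vertex $u$ of $P$ is the center of a copy $C$ with $C\setminus\{u\}\subseteq Y'\setminus D$. The vertex $u$ is not wild, because it has at most two neighbors on $P$. No vertex of $Y'$ is wild, because $Y'$ contains $P'$ and induces an $S$-free graph. So $C$ is a tame copy in $G-D$, contrary to Claim~2. This completes the proof of Theorem~\ref{t-cont}.\qed

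\section{The Proof of Theorem~\ref{t-ends}}\label{s-proof}

A {\it solution} is an induced $x$--$y$ path containing $T$. We need three notions to describe the algorithm. Let $\sigma=(X,A,B)$ be a strip with $X\neq\emptyset$.

An induced path $P$ {\it crosses} $\sigma$ if, in one of its two directions, $P$ has a subpath $aRb$ with the following properties. The path $R$ is a rung of $\sigma$ with $V(R)=V(P)\cap X$. Moreover $N(a)\cap X=A$ and $N(b)\cap X=B$, and no other vertex of $P$ outside $X$ has a neighbor in $X$.

A {\it network} for $\sigma$ is a loopless multigraph with two distinct nodes, the {\it source} and the {\it sink}, in which every edge $e$ carries a strip $\sigma_e$. The two sides of $\sigma_e$ are assigned to the two ends of $e$. The vertex sets $X_e$ of these strips are nonempty, pairwise disjoint subsets of $X$, and the following hold.
\begin{itemize}
\item[(N1)] Concatenating rungs along a source--sink path always gives a rung of $\sigma$.
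\item[(N2)] If an induced path $P$ crosses $\sigma$, then there is a source--sink path such that $P$ crosses the strip of each of its edges, and the rungs of $P$ in these strips concatenate to the rung of $P$ in $\sigma$.
\item[(N3)] The interior of each $\sigma_e$ lies in the interior of $\sigma$ and has no neighbor in $X\setminus X_e$.
\end{itemize}

For a vertex $u\notin X$, let $\sigma^u$ be the graph obtained from $G[X\cup\{u\}]$ by adding two new vertices $a$ and $b$ with neighborhoods $A$ and $B$. We say that $u$ {\it splits} $\sigma$ if $a,b,u$ lie in one component of $\sigma^u$, but in no induced tree of $\sigma^u$. A strip is {\it prime} if no vertex of $G$ splits it.

\medskip
\noindent\rule{\textwidth}{0.1mm}\\
{\sc The Algorithm}

\medskip\noindent
Choose $r$ and $s$ such that $H$ is an induced subgraph of $sS$, and put $\ell=2r+1$.

\medskip\noindent
{\bf Step 1. Reduce to $S$-free graphs.}\\
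We compute the family of Theorem~\ref{t-cont}. For each member containing $T\cup\{x,y\}$, we run the remaining steps on the subgraph that it induces. From now on $G$ denotes this $S$-free subgraph.

\medskip\noindent
{\bf Step 2. List the states.}\\
A {\it cell} is the vertex set of a component of $G-N[Q]$, for some set $Q$ of at most $2\ell$ vertices. A {\it state} is a triple $(p,K,q)$, where $K$ is a cell and $p,q\notin K$ are distinct and non-adjacent. There are $n^{O(r)}$ states. We process them in order of increasing $|K|$ by Steps~3--5, storing at most one path for each.

\medskip\noindent
{\bf Step 3. Decompose into prime strips.}\\
For the state $(p,K,q)$, let $\sigma=(K,\,K\cap N(p),\,K\cap N(q))$. By Lemma~\ref{l-network}, we compute a network for $\sigma$ in which all strips are prime.

\medskip\noindent
{\bf Step 4. Choose rungs.}\\
The {\it candidates} are the paths on at most two vertices and the paths stored for states with a smaller cell. For each edge $e$ of the network, we choose a candidate that is a rung of $\sigma_e$, in either direction, and contains $T\cap X_e$. If there is none, we delete $e$.

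\medskip\noindent
{\bf Step 5. Link the rungs.}\\
If some terminal in $K$ lies in none of the remaining sets $X_e$, we store nothing. Otherwise we mark the edges $e$ with $T\cap X_e\neq\emptyset$ and call {\sc Path Through Edges} for the source and the sink. If a path is found, we concatenate the chosen rungs along it to a path $R$ and store $pRq$. By (N1), this is an induced $p$--$q$ path whose inner vertices lie in $K$ and include $T\cap K$.

\medskip\noindent
{\bf Step 6. Assemble a solution.}\\
After all states have been processed, we test every path on at most $2\ell+2$ vertices. We also test every path obtained from a stored path by adding $\ell$ vertices at each end. If one of them is a solution, we output it.

\noindent\rule{\textwidth}{0.1mm}

\medskip
The algorithm outputs only solutions. By Lemma~\ref{l-network} it runs in polynomial time apart from the calls in Step~5, and these have the stated size. Lemma~\ref{l-good} will imply that it finds a solution whenever one exists.

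\begin{lemma}\label{l-network}
For every strip $\sigma=(X,A,B)$ with $X\neq\emptyset$, a network in which all strips are prime can be computed in polynomial time.
\end{lemma}

\begin{proof}
We first describe one refinement. Suppose that $a,b,u$ lie in one component $G'$ of $\sigma^u$, and that Theorem~\ref{t-cs} returns a decomposition $(F,\eta)$ of $(G',\{a,b,u\})$. This is what happens whenever $u$ splits $\sigma$. The edges $e_a,e_b,e_u$ are distinct. Otherwise one of them would form a component of $F$ that misses another of them, although $G'$ is connected.

We turn $F$ into a network for $\sigma$. Each edge keeps its strip, the source is $w_a$ and the sink is $w_b$, except for the following changes.
\begin{itemize}
\item We delete $e_u$, which lies on no $w_a$--$w_b$ path.
\item Let $e_a=w_aw$. If $a\in\eta(e_a,w)$, then the only rung of $e_a$ is the vertex $a$. In this case we delete $e_a$ and make $w$ the source. Otherwise we give $e_a$ the strip
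\[
\bigl(\eta(e_a)\setminus\{a\},\ A\cap\eta(e_a),\ \eta(e_a,w)\bigr),
\]
whose rungs are the old rungs of $e_a$ with $a$ removed. We treat $e_b$ in the same way.
\item We delete all edges whose strip is empty, and all isolated nodes other than the source and the sink.
\end{itemize}
The source and the sink are distinct, because $e_a\neq e_b$ and $a$ is not adjacent to $b$.

The rungs of $\sigma$ are the paths $R$ for which $aRb$ is an induced path of $G'$. So (N1) follows from Lemma~\ref{l-rungs}.

For (N2), let $P$ cross $\sigma$ with rung $R$. The two vertices of $P$ next to $R$ have the same neighbors in $X$ as $a$ and $b$, and no other vertex of $P$ outside $X$ has a neighbor in $X$. So it suffices to consider $aRb$. By Lemma~\ref{l-rungs}, it is a concatenation of rungs along a path of $F$. Let $e$ be an edge of this path that remains in the network. By the definition of a decomposition, the only vertices of $aRb$ outside $X_e$ with neighbors in $X_e$ are the two vertices next to the rung of $\sigma_e$. Their neighborhoods in $X_e$ are the two sides of $\sigma_e$. Hence $P$ crosses $\sigma_e$.

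For (N3), a vertex in the interior of $\sigma_e$ has all its neighbors from $\sigma^u$ in $\eta(e)$. So it has no neighbor in $X\setminus X_e$. It is not adjacent to $a$: if $e\neq e_a$, then $a\notin\eta(e)$, and if $e=e_a$, then $A\cap X_e$ is a side of $\sigma_e$. Likewise it is not adjacent to $b$. Thus it lies in the interior of $\sigma$.

Next we show that each $X_e$ is a proper subset of $X$. Suppose that $X\subseteq\eta(e)$. The vertices $a,b,u$ are pairwise non-adjacent and $G'$ is connected, so each of them has a neighbor in $X$. Hence each $z\in\{a,b,u\}$ with $e_z\neq e$ lies in $\eta(e_z,w)$ for an end $w$ of $e$, and this end has degree at least two. Different vertices $z$ give different ends, as they are non-adjacent. If $e\notin\{e_a,e_b,e_u\}$, this requires three ends of $e$. Otherwise it requires two ends of degree at least two, while one end has degree one. Both are impossible.

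Now start with the network that has a single edge carrying $\sigma$. As long as the refinement applies to some strip $\sigma_e$ and some vertex $u\notin X_e$, replace $e$ by the resulting network for $\sigma_e$, identifying its source and sink with the corresponding ends of $e$. If a source--sink path of the new multigraph uses inserted edges, then these form a single path between the two ends of $e$. Hence (N1) and (N2) are preserved. So is (N3), since the interiors of the new strips lie in the interior of $\sigma_e$.

The sets $X_e$ that occur during this process are distinct nonempty subsets of $X$, and any two are nested or disjoint. So there are fewer than $2|X|$ replacements. When the process stops, all strips are prime.
\end{proof}

Fix a solution $P=v_1\ldots v_N$ in the $S$-free graph $G$. Shorter solutions are found directly in Step~6, so assume that $N\geq 2\ell+3$. Call a state $(v_i,K,v_j)$ {\it good} if $\ell<i$ and $i+2\leq j\leq N-\ell$, and
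\begin{itemize}
\item[(G1)] $V(P)\cap K=\{v_{i+1},\ldots,v_{j-1}\}$;
\item[(G2)] no vertex $v_h$ with $h<i$ or $h>j$ has a neighbor in $K$;
\item[(G3)] every vertex of $N(K)$ is adjacent to some $v_h$ with $h<i$ or $h>j$.
\end{itemize}
For indices $i,j$ in this range, put
\[
Q_{ij}=\{v_{i-\ell},\ldots,v_{i-1}\}\cup\{v_{j+1},\ldots,v_{j+\ell}\},
\]
and let $K_{ij}$ be the vertex set of the component of $G-N[Q_{ij}]$ that contains $v_{i+1},\ldots,v_{j-1}$. Then $(v_i,K_{ij},v_j)$ is a state. It satisfies (G3), since $N(K_{ij})\subseteq N(Q_{ij})$.

\begin{lemma}\label{l-good}
The algorithm stores a path for every good state.
\end{lemma}

\begin{proof}
Let $(v_i,K,v_j)$ be good. We use induction on $|K|$. By (G1) and (G2), $P$ crosses the strip $\sigma$ of Step~3. Consider the source--sink path given by (N2). As $T\subseteq V(P)$, the strips of its edges cover $T\cap K$. So it suffices to show that none of its edges is deleted in Step~4.

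Let $e$ be one of these edges, and let $v_{i'}\ldots v_{j'}$ be the rung of $P$ in $\sigma_e$, where $i<i'\leq j'<j$. This rung contains $T\cap X_e$. If $j'\leq i'+1$, it is itself a candidate. So assume $j'\geq i'+2$, and put $Q'=Q_{i'j'}$ and $K'=K_{i'j'}$.

\medskip\noindent
{\it Claim.} The cell $K'$ lies in the interior of $\sigma_e$.

\medskip\noindent
Suppose not. Put $a=v_{i'-1}$ and $b=v_{j'+1}$. The sides of $\sigma_e$ are the neighborhoods of $a$ and $b$ in $X_e$. Since $a,b\in Q'$, the cell $K'$ avoids both sides. It contains the interior vertex $v_{i'+1}$. Follow a path in $G[K']$ from $v_{i'+1}$ to the first vertex $u$ that is not in the interior of $\sigma_e$. Then $u\notin X_e$, and $u$ has a neighbor in the interior. As $P$ crosses $\sigma_e$, the vertex $u$ is not on $P$. Also $u\notin N[Q']$, so $G[X_e\cup\{a,b,u\}]$ is the graph $\sigma_e^u$. In this graph, $a,b,u$ lie in one component.

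By (N3) we have $u\notin K$, and hence $u\in N(K)$. By (G3), $u$ has a neighbor on $P$ before $v_i$ or after $v_j$. By symmetry, assume the former. Let $h<i'$ be the largest index such that $u$ is adjacent to $v_h$. Since $u\notin N[Q']$, we have $h\leq i'-\ell-1$, and so $h+r-1\leq i'-r-3$. Consider the three paths
\[
J_u=v_h\ldots v_{h+r-1},\qquad J_a=v_{i'-2}\ldots v_{i'-r-1},\qquad J_b=v_{j'+2}\ldots v_{j'+r+1}.
\]
They are mutually induced subpaths of $P$ on $r$ vertices each. None of their vertices has a neighbor in $X_e$, because $P$ crosses $\sigma_e$. The vertex $u$ has no neighbor on $J_a$ or $J_b$, as these lie in $Q'$. Its only neighbor on $J_u$ is $v_h$, by the choice of $h$. So the only edges between the three paths and $\sigma_e^u$ are $v_hu$, $v_{i'-2}a$ and $v_{j'+2}b$.

Since $G$ is $S$-free, Observation~\ref{o-legs} shows that no induced tree of $\sigma_e^u$ contains $a$, $b$ and $u$. Thus $u$ splits $\sigma_e$. But $\sigma_e$ is prime. This proves the claim.

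\medskip
Since $P$ crosses $\sigma_e$, the claim implies that $(v_{i'},K',v_{j'})$ satisfies (G1) and (G2). So this state is good. Moreover $K'\subseteq K\setminus\{v_{i'}\}$. By induction, a path is stored for it. This path runs from $v_{i'}$ to $v_{j'}$, and its inner vertices lie in the interior of $\sigma_e$, so it is a rung of $\sigma_e$. It contains $T\cap K'$ and its own ends, and hence all of $T\cap X_e$. Therefore $e$ is not deleted.
\end{proof}

Finally, take $i=\ell+1$ and $j=N-\ell$. Then $Q_{ij}$ consists of all $v_h$ with $h<i$ or $h>j$, so the state $(v_i,K_{ij},v_j)$ is good. Let $R$ be the path stored for it. The inner vertices of $R$ lie in $K_{ij}$, so they have no neighbor in $Q_{ij}$, and they include $T\cap K_{ij}$. Hence $v_1\ldots v_\ell\,R\,v_{N-\ell+1}\ldots v_N$ is a solution, and it is tested in Step~6. This completes the proof of Theorem~\ref{t-ends}.\qed

\begin{remark}
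Fiala et al.~\cite{FKLP} also consider the version in which the terminals must appear in a prescribed order. It too is fixed-parameter tractable for every $H\in\cS$. We require each stored path to meet its terminals in the prescribed order. In Step~4 we choose such a rung for each direction of each edge, where one exists. In Step~5 we try all orders and directions of the marked edges, solve a disjoint paths instance for each, and store a result whose terminals are in the right order. The proof of Lemma~\ref{l-good} is unchanged, because the order and directions used by $P$ are among those tried.
\end{remark}

\section{Conclusions and Further Research}\label{s-con}

Unless ${\sf P}=\NP$, each of {\sc $k$-in-a-Path} for $k\geq3$, {\sc $k$-Induced Cycle} for $k\geq 2$ and {\sc $k$-Induced Disjoint Paths} for $k\geq2$ is polynomial on $H$-free graphs exactly when $H\in\cS$. In these cases the first two problems are fixed-parameter tractable.

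We do not claim that the factor $2^k$ is optimal. The usual conditional lower bound would come from the Hamiltonian path problem, for which a subexponential algorithm has recently been announced~\cite{Ham26}. By Theorem~\ref{t-main}(ii), any faster or deterministic algorithm for {\sc Path Through Edges} carries over to all $H\in\cS$.

In our algorithm for {\sc $k$-Induced Disjoint Paths}, the exponent grows with $k$. So for that problem the algorithm of~\cite{GPV15} remains faster on claw-free graphs, and we do not know whether fixed-parameter tractability extends to all $H\in\cS$. For {\sc $k$-in-a-Tree} we obtain no classification. To our knowledge, its complexity on general graphs is open for every fixed $k\geq 4$.

\end{document}
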